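\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ZA}{\mathrm{ZA}}
\newcommand{\ZB}{\mathrm{ZB}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\PB}{\mathrm{PB}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{de}{Definition}
\newtheorem{rem}{Remark}

\title{Residual nilpotence of the pure braid groups\\ of type $G(e,e,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the classical limit of a semilinear representation of the braid group
of Coxeter type B in which the extra generator obeys a quadratic relation.
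We deduce that the pure braid groups of the complex reflection groups $G(e,e,n)$
are residually torsion-free nilpotent. This proves a conjecture of Marin for
the whole infinite series $G(de,e,n)$. Applications to finite type invariants
and to automorphisms of free products are given.
\end{abstract}

\section{Introduction}

A finite complex reflection group $W\subset\GL_n(\CC)$ acts freely on the
complement $M$ of its reflecting hyperplanes. It therefore has a pure braid
group $P(W)=\pi_1(M)$ and a braid group $B(W)=\pi_1(M/W)$. Apart from the
exceptional groups $G_4,\ldots,G_{37}$, the irreducible $W$ belong to the series
$G(de,e,n)$ of monomial groups. The braid groups of this series are
subquotients of the braid group $\ZB_n$ of Coxeter type B \cite{BMR}, which is
generated by $\tau_0,\ldots,\tau_{n-1}$ subject to
\begin{align}
\tau_k\tau_l&=\tau_l\tau_k &&|k-l|>1,\label{b1}\\
\tau_k\tau_{k+1}\tau_k&=\tau_{k+1}\tau_k\tau_{k+1} &&k\geq1,\label{b2}\\
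\tau_1\tau_0\tau_1\tau_0&=\tau_0\tau_1\tau_0\tau_1.\label{b3}
\end{align}

A group is \emph{residually torsion-free nilpotent} if each nontrivial element
survives in some torsion-free nilpotent quotient. Falk and Randell \cite{FR}
established this property for Artin's pure braid groups. It implies that these
groups have a bi-invariant order and that Vassiliev invariants distinguish
braids. Marin conjectured that $P(W)$ is residually torsion-free nilpotent for
every $W$ \cite[Conjecture 3]{M1}.

Two methods have been applied to the conjecture. The argument of Falk and
Randell works for arrangements of fibre type. It covers the groups of rank two
and the groups $G(de,e,n)$ with $d>1$. Marin's own method starts from a faithful
representation of Krammer type. It covers the finite Coxeter groups and
$G_{25},G_{26},G_{31},G_{32}$; see \cite{M2}, and \cite{Su} for a recent account.
This leaves five exceptional groups and the two-parameter family $G(e,e,n)$
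with $e,n\geq3$. The arrangements of this family are not of fibre type, and the
faithfulness of the generalized Krammer representations of \cite{M1} is itself
conjectural.

Here we prove the conjecture for $G(e,e,n)$. The difficulty is the relation
$\tau_0^e=1$, which has to be imposed on $\ZB_n$ to reach these groups. We treat
it with two ideas from H\"aring-Oldenburg's reduced Birman-Wenzl algebra of
type B \cite{HO}. The first is to let $\tau_0$ act by an operator $Y$ that obeys
only a quadratic relation. If its roots are $1$ and a primitive $e$-th root of
unity, then $Y$ has order $e$, and yet every power of $Y$ is linear in $Y$. The
second is to compare with a classical limit, in which crossings become
transpositions and $Y$ becomes a dot on a strand. Unlike \cite{HO}, we impose no
polynomial relation on the other generators. We let them act on the ground ring
as well, which leaves room for enough parameters to make faithfulness easy.

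The ingredients of our representation have a history of their own. Humphries
\cite{Hu} used generic transvections to let braid groups act on polynomial
rings. The action on the ground ring below is a form of the braid action on
Stokes matrices and on tuples of pseudo-reflections, studied by Dubrovin
\cite{Du} and Boalch \cite{Bo}. Bass and Lubotzky \cite{BL} derived residual
properties of groups from their actions on infinitesimal neighbourhoods of
points. Our contribution is the observation that, at the point where the
pseudo-reflections become diagonal, the whole pure braid group of $G(e,e,n)$
acts unipotently.

The paper runs as follows. Section \ref{prelsec} recalls the structure of
$\ZB_n$. Section \ref{defsec} defines the representation and lists its relations.
Section \ref{wordsec} shows that the conjugates $Y_1,\ldots,Y_n$ of $Y$ generate a
free product. The arrangement groups are expressed through this free product in
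section \ref{arrsec}, and the classical limit is computed in section \ref{clsec}.

The main theorem is proved in section \ref{mainsec}. It says that the
fundamental group of
\begin{equation}\label{MK}
M_K=\{z\in\CC^n\mid z_i^e\neq z_j^e\text{ for }i\neq j,\quad
z_i\neq0\text{ for }i\in K\}
\end{equation}
is residually torsion-free nilpotent for every $K\subset\{1,\ldots,n\}$. The case
$K=\emptyset$ is that of $G(e,e,n)$. The other cases include all restrictions of
the monomial reflection arrangements. In particular all these groups are
bi-orderable and residually $p$ for every prime $p$.

Two applications follow. In section \ref{vassec} we show that finite type
invariants separate the elements of the braid group of $G(de,e,n)$ and that the
universal Knizhnik-Zamolodchikov monodromy is faithful. Section \ref{autsec}
treats automorphism groups of free products of finite cyclic groups.

We do not settle the conjecture for $G_{24},G_{27},G_{29},G_{33},G_{34}$, which
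are now the only open irreducible cases. Since our representation is only
semilinear, it also leaves open whether the braid groups of type $G(e,e,n)$ are
linear.

\section{Preliminaries: The braid group of type B}\label{prelsec}

Fix integers $e,n\geq2$, and put $\zeta=\exp(2\pi\sqrt{-1}/e)$ and
$N=\{1,\ldots,n\}$. The elements $\tau_1,\ldots,\tau_{n-1}$ generate Artin's braid
group $\ZA_n\subset\ZB_n$. Its pure subgroup $\PA_n$ is the normal closure in
$\ZA_n$ of the $\tau_k^2$, $k\geq1$. Set
\[ y_1=\tau_0,\qquad y_{k+1}=\tau_ky_k\tau_k^{-1}. \]
We use the following standard facts.
\begin{enumerate}
\item[(a)] The $y_i$ freely generate a normal subgroup $F_n$, and
$\ZB_n=F_n\rtimes\ZA_n$ \cite[Proposition 2.1]{CP}. Conjugation by $\tau_k$,
$k\geq1$, is Artin's automorphism
\[ y_k\mapsto y_{k+1},\qquad y_{k+1}\mapsto y_{k+1}^{-1}y_ky_{k+1},\qquad
y_j\mapsto y_j\quad(j\neq k,k+1). \]
\item[(b)] This action of $\ZA_n$ on $F_n$ is faithful, and a pure braid sends
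each $y_i$ to a conjugate of $y_i$ in $F_n$ \cite{Ar}.
\item[(c)] The group $\PB_n:=F_n\rtimes\PA_n$ is the fundamental group of the space
$\Conf_n(\CC^*)$ of $n$-tuples of distinct nonzero complex numbers \cite{Al,BMR}.
The braids in $\PA_n$ take place in a disc that misses the origin. In $y_i$ the
$i$-th point approaches the origin, circles it once and returns.
\end{enumerate}

\begin{de}\label{groupdef}
For $K\subset N$ let $L_K$ be the normal closure in $F_n$ of the elements $y_i^e$
with $i\notin K$, and let $G_K=F_n/L_K$. Let $H_K$ be the kernel of the
homomorphism $G_K\to(\ZZ/e)^n$ that sends $y_i$ to the $i$-th unit vector. By (b),
$\PA_n$ acts on $G_K$ and preserves $H_K$. We put
\[ P_K=H_K\rtimes\PA_n\ \subset\ G_K\rtimes\PA_n=\PB_n/L_K. \]
\end{de}

Thus $G_K$ is the free product of the cyclic groups $\langle y_i\rangle$, which
are infinite for $i\in K$ and have order $e$ for $i\notin K$.

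Our criterion for residual nilpotence is the usual one, which goes back to
Magnus; compare the main lemma of \cite{M2}.

\begin{lemma}\label{unip}
Let a group $P$ act linearly on a complex vector space $E$, preserving a
filtration $E=E_0\supset E_1\supset\cdots$ and acting trivially on each
$E_m/E_{m+1}$. Then the image of $P$ in $\GL(E/E_{r+1})$ is torsion-free and
nilpotent of class at most $r$. If the action on $E$ is faithful and
$\bigcap_mE_m=0$, then $P$ is residually torsion-free nilpotent.
\end{lemma}
\begin{proof}
Let $\mathfrak n$ be the algebra of endomorphisms of $E/E_{r+1}$ that raise the
filtration index. Then $\mathfrak n^{r+1}=0$, and the groups $1+\mathfrak n^j$ form
a central series of $1+\mathfrak n$, which contains the image of $P$. An operator
of finite order is diagonalizable, so it is the identity if it is unipotent.
For the last claim, let $g\neq1$ and choose $x\in E$ with $gx\neq x$. Then
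$gx-x\notin E_{r+1}$ for large $r$.
\end{proof}

\section{The definition of the representation}\label{defsec}

The ground ring will contain one variable for each entry of the Cartan matrix of
$n$ pseudo-reflections. No relation may be imposed between the off-diagonal
entries, because the braid group has to act on them.

\begin{de}
Let $R=\CC[a_{ij},u_i^{\pm1}\mid i,j\in N,\ i\neq j]$ and put $a_{ii}:=u_i-1$.
Let $V$ and $V'$ be free $R$-modules with bases $v_1,\ldots,v_n$ and
$f_1,\ldots,f_n$. Define an $R$-bilinear pairing $V'\times V\to R$ by
$\pr{f_i}{v_j}=a_{ij}$.

A \emph{transformation} $\Phi$ consists of a $\CC$-algebra endomorphism $s$ of $R$
and additive maps $V\to V$ and $V'\to V'$, both written $\Phi$, such that
\[ \Phi(rx)=s(r)\Phi(x),\qquad \pr{\Phi f}{\Phi v}=s(\pr fv) \]
for $r\in R$, $v\in V$, $f\in V'$ and $x$ in $V$ or $V'$.

A \emph{root} is a pair $p=(v,f)\in V\times V'$ for which $u(p):=1+\pr fv$ is a
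unit of $R$. The standard roots are $p_i=(v_i,f_i)$.
\end{de}

Transformations are $\CC$-linear, can be composed, and map roots to roots. For a
unit $u$ and $m\in\ZZ$ let $[m]_u$ be the value at $u$ of the Laurent polynomial
$(t^m-1)/(t-1)$.

\begin{lemma}\label{basic}
\leavevmode
\begin{enumerate}
\item For any roots $p_1',\ldots,p_n'$ there is exactly one transformation $\Phi$
with $\Phi p_i=p_i'$ for all $i$.
\item For each root $p=(v,f)$ there is an invertible transformation $T_p$ with
$s=\mathrm{id}$ whose powers are given, with $u=u(p)$, by
\begin{equation}\label{power}
T_p^mw=w+[m]_u\pr fw\,v,\qquad T_p^mh=h+[-m]_u\pr hv\,f
\end{equation}
for $m\in\ZZ$, $w\in V$, $h\in V'$.
\item For every transformation $\Phi$ and all $m\in\ZZ$ one has
\begin{equation}\label{natural}\Phi\,T_p^m=T_{\Phi p}^m\,\Phi.\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
1. Write $p_i'=(v_i',f_i')$. We must put $s(a_{ij})=\pr{f_i'}{v_j'}$ for $i\neq j$
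and $s(u_i)=u(p_i')$. This defines $s$, because the $u(p_i')$ are units. The
$s$-semilinear extensions of $v_i\mapsto v_i'$ and $f_i\mapsto f_i'$ are compatible
with the pairing on basis vectors, hence everywhere.

2. The identity $[m]_u+[m']_u+(u-1)[m]_u[m']_u=[m+m']_u$ shows that the right hand
sides of (\ref{power}) define actions of $\ZZ$ on $V$ and on $V'$. Since
$[-1]_u=-u^{-1}$, we have
\[ \pr{T_ph}{T_pw}=\pr hw+\pr hv\pr fw\bigl(1-u^{-1}-u^{-1}(u-1)\bigr)=\pr hw. \]

3. Apply $\Phi$ to (\ref{power}) and use $u(\Phi p)=s(u(p))$.
\end{proof}

\begin{de}
Put $Y_i:=T_{p_i}$ and $Y:=Y_1$. For $1\leq k\leq n-1$ let $X_k$ be the
transformation with
\[ X_kp_k=p_{k+1},\qquad X_kp_{k+1}=Y_{k+1}^{-1}p_k,\qquad
X_kp_j=p_j\quad(j\neq k,k+1). \]
Its ring endomorphism is denoted by $s_k$.
\end{de}

\begin{lemma}\label{relations}
The $X_k$ are invertible, and the following relations hold.
\begin{align}
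Y_i^2&=(1+u_i)Y_i-u_i&&\text{on }V\label{r0}\\
X_kY_k&=Y_{k+1}X_k\label{r1}\\
X_kY_{k+1}&=Y_{k+1}^{-1}Y_kY_{k+1}X_k\label{r2}\\
X_kY_j&=Y_jX_k&&j\neq k,k+1\label{r3}\\
X_kY_kY_{k+1}&=Y_kY_{k+1}X_k\label{r4}\\
X_kX_l&=X_lX_k&&|k-l|>1\label{r5}\\
X_kX_{k+1}X_k&=X_{k+1}X_kX_{k+1}\label{r6}\\
X_1YX_1Y&=YX_1YX_1\label{r7}
\end{align}
\end{lemma}
\begin{proof}
(\ref{r0}): The image of $Y_i-1$ on $V$ lies in $Rv_i$, and $Y_iv_i=u_iv_i$.

(\ref{r1}), (\ref{r2}), (\ref{r3}): These are instances of (\ref{natural}). For
(\ref{r2}) one uses it a second time, with $\Phi=Y_{k+1}^{-1}$, to see that the
root $p=Y_{k+1}^{-1}p_k$ has $T_p=Y_{k+1}^{-1}Y_kY_{k+1}$.

(\ref{r4}): Combine (\ref{r1}) and (\ref{r2}).

Invertibility: Let $\bar X_k$ be the transformation with
$\bar X_kp_k=Y_kp_{k+1}$ and $\bar X_kp_{k+1}=p_k$ that fixes the other standard
roots. By (\ref{natural}), $\bar X_kY_{k+1}^{-1}=Y_k^{-1}\bar X_k$. Hence
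\begin{align*}
X_k\bar X_kp_k&=Y_{k+1}X_kp_{k+1}=p_k,& X_k\bar X_kp_{k+1}&=p_{k+1},\\
\bar X_kX_kp_{k+1}&=Y_k^{-1}\bar X_kp_k=p_{k+1},& \bar X_kX_kp_k&=p_k.
\end{align*}
By the uniqueness in lemma \ref{basic}, both products are the identity.

(\ref{r5}): By (\ref{r3}), both sides agree with $X_k$ on $p_k,p_{k+1}$ and with
$X_l$ on $p_l,p_{l+1}$. They fix the other standard roots.

(\ref{r6}): To lighten the notation take $k=1$. We follow the three roots that
are moved. Applying $X_1,X_2,X_1$ in turn gives
\[\begin{array}{lllllll}
p_1&\mapsto&p_2&\mapsto&p_3&\mapsto&p_3,\\
p_2&\mapsto&Y_2^{-1}p_1&\mapsto&Y_3^{-1}p_1&\mapsto&Y_3^{-1}p_2,\\
p_3&\mapsto&p_3&\mapsto&Y_3^{-1}p_2&\mapsto&Y_3^{-1}Y_2^{-1}p_1.
\end{array}\]
Applying $X_2,X_1,X_2$ in turn gives
\[\begin{array}{lllllll}
p_1&\mapsto&p_1&\mapsto&p_2&\mapsto&p_3,\\
p_2&\mapsto&p_3&\mapsto&p_3&\mapsto&Y_3^{-1}p_2,\\
p_3&\mapsto&Y_3^{-1}p_2&\mapsto&Y_3^{-1}Y_2^{-1}p_1&\mapsto&Y_3^{-1}Y_2^{-1}p_1,
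\end{array}\]
where the very last step uses (\ref{r4}). The results agree.

(\ref{r7}): By (\ref{r1}) and (\ref{r2}),
\[ X_1Y_1X_1Y_1=Y_2X_1Y_2X_1=Y_1Y_2X_1X_1=Y_1X_1Y_1X_1.\qedhere \]
\end{proof}

The lemma contains the relations (\ref{b1})--(\ref{b3}). Therefore
$\tau_0\mapsto Y$, $\tau_k\mapsto X_k$ defines an action of $\ZB_n$ by
transformations. By (\ref{r1}), $y_i$ acts as $Y_i$.

We shall need $X_k$ in coordinates.

\begin{lemma}\label{coord}
Write $l=k+1$ and let $j\neq k,l$. Then
\begin{align}
X_kv_k&=v_l,& X_kv_l&=v_k-u_l^{-1}a_{lk}v_l,\label{c1}\\
X_kf_k&=f_l,& X_kf_l&=f_k+a_{kl}f_l,\label{c2}\\
s_k(u_k)&=u_l,& s_k(u_l)&=u_k,\label{c3}\\
s_k(a_{kl})&=u_l^{-1}a_{lk},& s_k(a_{lk})&=u_la_{kl},\label{c4}\\
s_k(a_{kj})&=a_{lj},& s_k(a_{lj})&=a_{kj}+a_{kl}a_{lj},\label{c5}\\
s_k(a_{jk})&=a_{jl},& s_k(a_{jl})&=a_{jk}-u_l^{-1}a_{jl}a_{lk}.\label{c6}
\end{align}
Basis vectors and variables with no index in $\{k,l\}$ are fixed.
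\end{lemma}
\begin{proof}
(\ref{c1}) and (\ref{c2}) follow from (\ref{power}) with $m=-1$. The other
formulas are obtained by pairing these vectors with each other and with $v_j$
and $f_j$. For example,
$s_k(a_{kl})=\pr{f_l}{v_k-u_l^{-1}a_{lk}v_l}=a_{lk}\bigl(1-u_l^{-1}(u_l-1)\bigr)$.
\end{proof}

\begin{de}
For $K\subset N$ let $I_K\subset R$ be the ideal generated by the $u_i-\zeta$ with
$i\notin K$. Put $R_K=R/I_K$ and $V_K=V/I_KV$.
\end{de}

The ring $R_K$ is a polynomial ring in the $a_{ij}$, $i\neq j$, over the domain
$\CC[u_i^{\pm1}\mid i\in K]$. Note that $V_N=V$. By (\ref{c3}) the group $\PB_n$
fixes every $u_i$, so it acts on $V_K$. For $i\notin K$ we have $Y_i^e=1$ on $V_K$,
since $[e]_\zeta=0$. Hence $V_K$ is a representation of $G_K\rtimes\PA_n$.

\begin{rem}
The whole group $\ZB_n$ acts on $V_\emptyset$. There (\ref{r0}) is the relation
$Y^2=q_1Y+q_0$ of \cite{HO}, with $q_1=1+\zeta$ and $q_0=-\zeta$.
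\end{rem}

\section{The word problem in the $Y_i$}\label{wordsec}

Every element $g\neq1$ of the free product $G_K$ can be written as
\begin{equation}\label{word}
g=y_{i_1}^{m_1}y_{i_2}^{m_2}\cdots y_{i_r}^{m_r},\qquad r\geq1,
\end{equation}
where neighbouring indices differ and no factor is trivial. We call $r$ the
length of $g$. Grade $R_K$ and $V_K$ by giving the $a_{ij}$ with $i\neq j$ degree
one and the $u_i$ and $v_i$ degree zero. The length can then be read off as a
degree.

\begin{prop}\label{free}
Let $g$ be as in (\ref{word}) and let $j\neq i_r$. Then in $V_K$
\begin{equation}\label{top}
gv_j=c\,a_{i_1i_2}\cdots a_{i_{r-1}i_r}a_{i_rj}\,v_{i_1}
+(\text{terms of degree}<r),
\end{equation}
where $c=\prod_\nu[m_\nu]_{u_{i_\nu}}\neq0$. In particular $G_K$ acts faithfully
on $V_K$.
\end{prop}
\begin{proof}
For $i\in K$ the element $[m]_{u_i}$ vanishes in $R_K$ only if $m=0$. For
$i\notin K$ it vanishes only if $e$ divides $m$. Since the factors of (\ref{word})
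are nontrivial and $R_K$ is a domain, we have $c\neq0$.

For $r=1$, formula (\ref{top}) is (\ref{power}). For $r>1$ write
$g=y_{i_1}^{m_1}g'$. By induction $g'v_j=b\,v_{i_2}+w$, where $b$ is the leading
coefficient given by (\ref{top}), of degree $r-1$, and $w$ has degree at most
$r-2$. By (\ref{power}),
\[ gv_j=g'v_j+[m_1]_{u_{i_1}}\bigl(b\,a_{i_1i_2}+\pr{f_{i_1}}{w}\bigr)v_{i_1}. \]
Here $g'v_j$ and $\pr{f_{i_1}}{w}$ have degree at most $r-1$, while
$b\,a_{i_1i_2}$ is homogeneous of degree $r$ because $i_1\neq i_2$. This proves
(\ref{top}). An index $j\neq i_r$ exists as $n\geq2$, and for it $gv_j\neq v_j$.
\end{proof}

\begin{cor}\label{artin}
The subgroup $\ZA_n$ acts faithfully on $V$.
\end{cor}
\begin{proof}
If $\beta\in\ZA_n$ acts trivially, then $\beta y_i\beta^{-1}$ and $y_i$ act in the
same way. They are equal in $F_n=G_N$ by proposition \ref{free}. Fact (b) gives
$\beta=1$.
\end{proof}

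\section{Relation to the monomial arrangements}\label{arrsec}

The reflecting hyperplanes of $G(e,e,n)$ are $z_i=\zeta^mz_j$ for $i\neq j$ and
$m\in\ZZ/e$. Those of $G(e,1,n)$ are these together with all coordinate
hyperplanes. The complements are the spaces $M_\emptyset$ and $M_N$ of (\ref{MK}).
The following description of $\pi_1(M_K)$ is essentially known; compare
\cite{BMR,Al,CP,Fl}. We include the proof in the form we need.

\begin{lemma}\label{pione}
$\pi_1(M_K)\cong P_K$.
\end{lemma}
\begin{proof}
The map $z\mapsto w=(z_1^e,\ldots,z_n^e)$ is a covering $M_N\to\Conf_n(\CC^*)$. A
loop lifts to a loop exactly if the winding number of each coordinate around the
origin is divisible by $e$. By fact (c), the vector of winding numbers is zero on
$\PA_n$ and is the $i$-th unit vector on $y_i$. Thus $\pi_1(M_N)=P_N\subset\PB_n$.

Recall what happens when a hypersurface $D$ is removed from a smooth connected
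complex variety $Z$ (see the appendix of \cite{BMR}). The map
$\pi_1(Z-D)\to\pi_1(Z)$ is onto, and its kernel is generated by the meridians of
the irreducible components of $D$. The meridians of one component form a
conjugacy class in $\pi_1(Z-D)$.

Hence $\pi_1(M_K)$ is the quotient of $P_N$ by the meridians of the hyperplanes
$z_i=0$ with $i\notin K$. Near a generic point of $z_i=0$, the map $z\mapsto w$ is
the $e$-th power in the $i$-th coordinate and a local isomorphism in the others.
The meridians of $z_i=0$ therefore correspond exactly to the $e$-th powers of the
meridians of $w_i=0$, that is, to the conjugates of $y_i^e$ in $\PB_n$. By fact (b)
these are the conjugates of $y_i^e$ in $F_n$. So $\pi_1(M_K)=P_N/L_K=P_K$.
\end{proof}

\begin{rem}
The group $H_\emptyset$ is free. The theorem of Falk and Randell would apply to
$H_\emptyset\rtimes\PA_n$ if $\PA_n$ acted trivially on the abelianization of
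$H_\emptyset$. For $e\geq3$ this action is not even unipotent. Indeed, the full
twist acts as conjugation by $(y_1\cdots y_n)^{-1}$. The character of $G_\emptyset$
that sends $y_1,y_2$ to $\zeta$ and the other generators to $1$ occurs in the first
complex homology of $H_\emptyset$, by the Mayer-Vietoris sequence of the free
product. On it the full twist has the eigenvalue $\zeta^{-2}$.
\end{rem}

\section{The classical limit}\label{clsec}

\begin{de}
Let $J\subset R$ be the maximal ideal generated by all $a_{ij}$ with $i\neq j$ and
all $u_i-\zeta$. The \emph{classical limit} of $V$ is $V/JV=\CC^n$.
\end{de}

By lemma \ref{coord} we have $s_k(J)\subset J$. Equality holds because $s_k$ is an
automorphism and $J$ is maximal. The $Y_i$ are $R$-linear. Thus $\ZB_n$ preserves
all $J^m$ and $J^mV$.

On $V/JV$ the operator $X_k$ exchanges $v_k$ and $v_{k+1}$, by (\ref{c1}). The
operator $Y_i$ multiplies $v_i$ by $\zeta$ and fixes the other basis vectors.
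Graphically, a braid degenerates to a permutation whose strands carry dots, as in
\cite{HO}, except that the dots are now counted modulo $e$. These dotted
permutations form the group $G(e,1,n)$. We need to know that the action factors
through this group on all higher quotients $J^mV/J^{m+1}V$ too.

\begin{lemma}\label{graded}
A transformation that preserves $J$ and acts trivially on $J/J^2$ and on $V/JV$
acts trivially on $J^mV/J^{m+1}V$ for all $m\geq0$.
\end{lemma}
\begin{proof}
The quotient is spanned by the products $r_1\cdots r_mv$ with $r_\nu\in J$ and
$v\in V$. The transformation changes each $r_\nu$ by an element of $J^2$ and
changes $v$ by an element of $JV$.
\end{proof}

\begin{prop}\label{limit}
The group $P_N\subset\ZB_n$ acts trivially on $J^mV/J^{m+1}V$ for all $m\geq0$.
\end{prop}
\begin{proof}
Let $U$ be the kernel of the action of $\ZB_n$ on $J/J^2\oplus V/JV$. By lemma
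\ref{graded} it is enough to show that $U$ contains $H_N$ and $\PA_n$.

An element $g\in F_n$ is $R$-linear, so it acts trivially on $J/J^2$. On $V/JV$ it
acts as $\mathrm{diag}(\zeta^{m_1},\ldots,\zeta^{m_n})$, where $m_i$ is the exponent
sum of $y_i$ in $g$. Hence $H_N\subset U$.

The operator $X_k^2$ is trivial on $V/JV$. The space $J/J^2$ is spanned by the
classes of the generators of $J$. With $l=k+1$ and $j\neq k,l$, formulas
(\ref{c3})--(\ref{c6}) show that $s_k$ acts on these classes by
\begin{gather*}
u_k-\zeta\leftrightarrow u_l-\zeta,\qquad a_{kj}\leftrightarrow a_{lj},\qquad
a_{jk}\leftrightarrow a_{jl},\\
a_{kl}\mapsto\zeta^{-1}a_{lk},\qquad a_{lk}\mapsto\zeta a_{kl},
\end{gather*}
and fixes the others. This is an involution, so $\tau_k^2\in U$ for $k\geq1$. Since
$U$ is normal, it contains $\PA_n$.
\end{proof}

It matters here that all $u_i$ have the same limit $\zeta$. By (\ref{c3}) and
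(\ref{c4}), $s_k^2$ multiplies $a_{kl}$ by $u_l/u_k$.

\section{The main theorem}\label{mainsec}

\begin{theo}\label{main}
Let $e,n\geq2$ and $K\subset\{1,\ldots,n\}$.
\begin{enumerate}
\item Every nontrivial element of $\pi_1(M_K)$ acts nontrivially in some finite
dimensional unipotent complex representation of $\pi_1(M_K)$.
\item The group $\pi_1(M_K)$ is residually torsion-free nilpotent. In particular
this holds for the pure braid group $P_\emptyset$ of $G(e,e,n)$.
\item A nontrivial element of $H_\emptyset$ of length $r$ survives in a
torsion-free nilpotent quotient of $P_\emptyset$ of class at most $r$.
\end{enumerate}
\end{theo}
\begin{proof}
By lemma \ref{pione} we may work with $P_K=H_K\rtimes\PA_n$. Let it act on
\[ E=V_K\oplus V \]
as follows. On $V_K$ we use the action of section \ref{defsec}. On $V$ we let it
act through the projection $P_K\to\PA_n$ followed by the inclusion
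$\PA_n\subset\ZB_n$.

This action is faithful. Indeed, suppose that $g\beta$ acts trivially, where
$g\in H_K$ and $\beta\in\PA_n$. The second summand and corollary \ref{artin} give
$\beta=1$. The first summand and proposition \ref{free} then give $g=1$.

Put $E_m=J^mE$. These subspaces are invariant and have finite codimension. The
modules $V_K$ and $V$ are free over the Noetherian domains $R_K$ and $R$. Since
$I_K\subset J$, the image of $J$ is a proper ideal in both rings. Krull's
intersection theorem gives $\bigcap_mE_m=0$.

The group $P_K$ is a quotient of $P_N$, and $J^mV_K/J^{m+1}V_K$ is a quotient of
the $P_N$-module $J^mV/J^{m+1}V$. Moreover $\PA_n\subset P_N$. By proposition
\ref{limit}, $P_K$ thus acts trivially on both summands of $E_m/E_{m+1}$.

The representations $E/E_m$ now prove the first statement, and lemma \ref{unip}
proves the second. For the third, note that $J^{r+1}V_\emptyset$ is the span of the
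homogeneous elements of degree greater than $r$. If $g\in H_\emptyset$ has length
$r$, then (\ref{top}) shows that $gv_j-v_j\notin J^{r+1}V_\emptyset$ for a suitable
$j$. Apply lemma \ref{unip} to $V_\emptyset/J^{r+1}V_\emptyset$.
\end{proof}

\begin{cor}\label{series}
Let $\mathcal A$ be the reflection arrangement of a group $G(de,e,n)$, for any
$d,e,n\geq1$, or its restriction to an intersection of reflecting hyperplanes.
Then the fundamental group of the complement of $\mathcal A$ has properties 1
and 2 of theorem \ref{main}. It is bi-orderable, and it is residually a finite
$p$-group for every prime $p$.
\end{cor}
\begin{proof}
Suppose $de\geq2$, and use $de$ as the exponent in (\ref{MK}). The complement of the
reflection arrangement is $M_\emptyset$ if $d=1$ and $M_N$ if $d>1$. The family
(\ref{MK}) is closed under restriction. Restricting to a hyperplane $z_i=\eta z_j$
deletes the coordinate $i$ and adds $j$ to $K$. Restricting to $z_i=0$ deletes the
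coordinate $i$ and adds all other indices to $K$. So theorem \ref{main} applies in
dimension at least two. In lower dimension the group is trivial or infinite
cyclic. If $de=1$, all the groups in question are pure braid groups of type A,
which are subgroups of groups $P_K$.

Torsion-free nilpotent groups are bi-orderable, and this property passes to
subgroups of direct products. Finitely generated torsion-free nilpotent groups
are residually finite $p$-groups for every $p$ \cite{Gr}.
\end{proof}

The pure braid group of a product of reflection groups is the product of their
pure braid groups. The conjecture is known for groups of rank two, for Coxeter
groups and for $G_{25},G_{26},G_{31},G_{32}$ \cite{M2}. The classification of
Shephard and Todd therefore gives:

\begin{cor}
Marin's conjecture holds for every finite complex reflection group that has no
irreducible factor of type $G_{24}$, $G_{27}$, $G_{29}$, $G_{33}$ or $G_{34}$.
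\end{cor}

\section{Application: Finite type invariants of monomial braids}\label{vassec}

Let $W=G(de,e,n)$, $B=B(W)$ and $P=P(W)$, so that $B/P=W$. Let $\mathcal I$ be the
kernel of the map of group algebras $\CC B\to\CC W$.

\begin{de}
A function $B\to\CC$ is an \emph{invariant of finite type} if its linear extension
vanishes on some power of $\mathcal I$.
\end{de}

For symmetric groups $W$ the ideal $\mathcal I$ is generated by the crossing changes
$\tau_k-\tau_k^{-1}$, and one recovers the Vassiliev invariants of braids.

\begin{prop}
Any two distinct elements of $B$ are distinguished by an invariant of finite type.
\end{prop}
\begin{proof}
Let $b\neq b'$. If their images in $W$ differ, a function on $W$ distinguishes
them. Otherwise $g=b^{-1}b'$ is a nontrivial element of $P$. By corollary
\ref{series} it acts nontrivially on a finite dimensional $P$-module that has a
filtration with trivial quotients. Induce this module from $P$ to $B$. Since $P$ is
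normal, the induced module has a finite filtration by $B$-submodules whose
quotients are representations of $W$. It is therefore annihilated by a power of
$\mathcal I$, and its matrix coefficients are of finite type. The element $g$ acts
nontrivially on it, so one of these coefficients distinguishes $b$ from $b'$.
\end{proof}

Let $\mathfrak h$ be the holonomy Lie algebra of the arrangement. It has a generator
$t_H$ for each reflecting hyperplane $H=\ker\alpha_H$. Its relations are
$[t_H,\sum_{H'\supset Z}t_{H'}]=0$ for all subspaces $Z\subset H$ of codimension two
in $\CC^n$. The universal Knizhnik-Zamolodchikov form $\sum_Ht_H\,d\log\alpha_H$ is
integrable. Its monodromy is a homomorphism $\mu$ from $P$ to the units of the
degree completion $\widehat U(\mathfrak h)$ of the enveloping algebra.

\begin{prop}
The universal monodromy $\mu$ is injective.
\end{prop}
\begin{proof}
By the theorem of Chen and Kohno \cite{Ch,Ko}, $\mu$ induces an isomorphism onto
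$\widehat U(\mathfrak h)$ from the completion of $\CC P$ at its augmentation ideal.
If $\mu(g)=1$, then $g-1$ lies in every power of this ideal. Hence $g$ acts trivially
in every finite dimensional unipotent representation, and $g=1$ by corollary
\ref{series}.
\end{proof}

\section{Application: Automorphisms of free products of cyclic groups}\label{autsec}

The construction of section \ref{defsec} is not confined to automorphisms that come
from braids. For general automorphisms it loses a finite index.

\begin{prop}
Let $G=C_1*\cdots*C_n$ be a free product of $n\geq2$ nontrivial finite cyclic
groups. Then $\Aut(G)$ has a residually torsion-free nilpotent subgroup of finite
index.
\end{prop}
\begin{proof}
Let $y_i$ generate $C_i$, and let $\zeta_i$ be a root of unity of order $|C_i|$.
Replace $R$ by $\CC[a_{ij}\mid i\neq j]$, put $u_i=\zeta_i$, and let $J$ be the ideal
generated by the variables. Lemma \ref{basic} remains true if its first part is
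restricted to roots with $u(p_i')=\zeta_i$. By (\ref{power}), $y_i\mapsto Y_i$
defines an action of $G$ by transformations. Proposition \ref{free} and lemma
\ref{graded} hold with the same proofs.

Let $A\subset\Aut(G)$ be the group of automorphisms that send each $y_i$ to a
conjugate of itself. It has finite index, since $G$ has only finitely many
conjugacy classes of elements of finite order. Let $\rho_i:G\to C_i$ be the
retraction that kills the other factors. The centralizer of $y_i$ is $C_i$. So for
$\alpha\in A$ there is a unique $c_i(\alpha)\in\ker\rho_i$ with
$\alpha(y_i)=c_i(\alpha)y_ic_i(\alpha)^{-1}$. Since $\rho_i\alpha=\rho_i$, uniqueness
gives $c_i(\alpha\beta)=\alpha(c_i(\beta))\,c_i(\alpha)$.

Let $\Phi_\alpha$ be the transformation with $\Phi_\alpha p_i=c_i(\alpha)p_i$. By
(\ref{natural}) we have $\Phi_\alpha g=\alpha(g)\Phi_\alpha$ for $g\in G$. Hence
\[ \Phi_\alpha\Phi_\beta p_i=\alpha(c_i(\beta))\,c_i(\alpha)p_i=\Phi_{\alpha\beta}p_i. \]
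Thus $A$ acts on $V$. If $\Phi_\alpha$ is the identity on $V$, then $g$ and
$\alpha(g)$ act in the same way for all $g$. So $\alpha=1$ by proposition
\ref{free}, and the action is faithful.

By a theorem of Fouxe-Rabinovitch \cite{Fo}, $A$ is generated by the automorphisms
that send one $y_i$ to $y_jy_iy_j^{-1}$, $j\neq i$, and fix the other generators.
Such an automorphism acts by
\[ v_i\mapsto v_i+a_{ji}v_j,\qquad f_i\mapsto f_i-\zeta_j^{-1}a_{ij}f_j \]
and fixes the other basis vectors. It multiplies $a_{ji}$ by $\zeta_j$ and $a_{ij}$ by
$\zeta_j^{-1}$, and it fixes the other variables modulo $J^2$. Therefore $A$ preserves
$J$, acts trivially on $V/JV$, and acts on $J/J^2$ through a finite group of diagonal
matrices. The kernel of this last action has finite index in $\Aut(G)$. It is
residually torsion-free nilpotent by lemmas \ref{graded} and \ref{unip}.
\end{proof}

\end{document}
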